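\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uxi}{\boldsymbol{\xi}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Parametric geometry of numbers with weight functions]
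{Parametric geometry of numbers over a global field with non-linear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Po\"els and Roy described, up to a bounded error, the successive minima attached to one linear form at one place of a number field. We treat complete systems of linear forms at any finite set of places of a global field, weighted by arbitrary continuous functions whose consecutive differences are non-decreasing. The minima are again described by combinatorial systems. When the places are non-archimedean, the error is bounded independently of the weights. In general, it is at most logarithmic in a quantity which measures the irregularity of the weights, and which is bounded for linear weights. An example built from complex cubic units shows that this logarithm is best possible.

\subsection*{Keywords}
Parametric geometry of numbers, successive minima, twisted heights, weight functions, global fields, Bruhat order, cubic units.

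\section{Introduction}

Many problems of Diophantine approximation can be read from the successive minima of a one-parameter family of convex bodies. Parametric geometry of numbers seeks to describe all the functions that arise in this way. The basic family is given by
\[
 \norm{\ux}\le 1,\qquad |\ux\cdot\uxi|\le e^{-q}\qquad(q\ge0),
\]
for a unit vector $\uxi\in\bR^n$. By work of Schmidt and Summerer \cite{SS} and of Roy \cite{R15}, the logarithms of its minima are, modulo bounded functions, exactly the piecewise linear maps called $n$-systems. Roy and Waldschmidt \cite{RW} gave an analogue over fields of rational functions. Po\"els and Roy \cite[Theorem A]{PR} proved that the same description holds for one linear form at one place of any number field.

Over $\bQ$ and at the real place, one may also take $n$ independent forms and the bodies $|\ux\cdot\uxi_i|\le e^{-c_iq}$ $(1\le i\le n)$. The minima were described by Das, Fishman, Simmons and Urba\'nski \cite{DFSU} when the $c_i$ take two values, and by Solan \cite{So} in general. These authors also compute fractal dimensions, which we do not consider. In all of these works the weights $c_iq$ are linear in $q$, and the error term may depend on them. For non-linear weights, Kleinbock and Neckrasov \cite{KN} recently studied bounded trajectories, and showed that badly approximable matrices have full dimension for quasimultiplicative weight functions.

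Our first aim is to describe the minima when the weights are functions $c_{v,i}(q)$ attached to finitely many places $v$ of a global field. Apart from continuity, we assume only that the differences $c_{v,i+1}-c_{v,i}$ are non-decreasing. They may have unrelated orders of growth, and each may pause for arbitrarily long times. Some restriction of this kind is to be expected, since a path that is free to go back and forth can sweep out the two-parameter family of Littlewood's conjecture. We introduce combinatorial systems which depend on the weights alone, and we show that they approximate the minima, and conversely. At non-archimedean places the error is bounded uniformly in the weights. At archimedean places it is bounded as long as the non-zero differences grow at comparable rates, and it is always at most logarithmic.

One would naturally hope for a bounded error in all cases. Our second aim is to show that this is false, already for three real linear forms over $\bQ$, and that the logarithm has the right order of magnitude. The reason is that many small rotations can add up to a large one in a real space, but not in an ultrametric space. So, in contrast with \cite{PR}, the set of maps of minima modulo bounded functions depends on the place. Their first order asymptotics do not.

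\section{Notation and main results}

We fix a global field $K$, a non-empty finite set $S$ of places of $K$, and an integer $n\ge2$. Unless otherwise stated, implied constants depend only on $K$, $S$ and $n$.

\subsection{Absolute values and norms}
For each place $v$, we choose an absolute value $|\ |_v$ on $K_v$, the usual one if $K_v$ is $\bR$ or $\bC$, and an exponent $\nu_v>0$, so that $\prod_v|x|_v^{\nu_v}=1$ on $K^*$. For a number field we use the normalization of \cite{PR}, where $\nu_v=[K_v:\bQ_v]/[K:\bQ]$. The space $K_v^n$ and its exterior powers carry the euclidean norm if $v$ is archimedean, and the maximum norm otherwise. Matrices carry the operator norm. For values of maps to $\bR^n$, we write $|\ |$ for the maximum norm.

\subsection{Weights}
A \emph{weight} is a family $\alpha$ of continuous non-decreasing functions $\alpha_{v,j}$ on $[0,\infty)$ which vanish at $0$, indexed by $v\in S$ and $1\le j<n$. We put
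\[
 c_{v,i}=\sum_{j<i}\alpha_{v,j}\quad(1\le i\le n),
 \qquad A=\sum_{v,j}\alpha_{v,j}.
\]
The normalization $c_{v,1}=0$ is harmless: adding one function to $c_{v,1},\dots,c_{v,n}$ adds it to all the minima defined below.

A pair $(v,j)$ is \emph{active} if $\alpha_{v,j}$ is not identically zero. The \emph{irregularity} of $\alpha$ is
\[
 \kappa(q)=1+\sup\big(A(q'')-A(q')\big),
\]
where the supremum runs over all $0\le q'\le q''\le q$ such that $\alpha_{v,j}(q'')-\alpha_{v,j}(q')\le1$ for some active pair $(v,j)$ with $v$ archimedean. If there is no such pair, we set $\kappa=1$. The function $\kappa$ is continuous and non-decreasing, and $\kappa\le1+A$.

\subsection{The minima}
For $g=(g_v)\in\prod_{v\in S}\GL_n(K_v)$, $q\ge0$ and non-zero $\ux\in K^n$, consider the twisted height
\[
 H_{g,q}(\ux)=\prod_{v\in S}\max_{1\le i\le n}\Big(e^{c_{v,i}(q)}|(g_v\ux)_i|_v^{\nu_v}\Big)
 \prod_{v\notin S}\norm{\ux}_v^{\nu_v}.
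\]
Let $L_{g,k}(q)$ be the least $t$ such that $H_{g,q}(\ux)\le e^t$ has $k$ linearly independent solutions, and let $\uL_g=(L_{g,1},\dots,L_{g,n})$.

We call $g$ a \emph{frame} if each $g_v$ is an isometry. In general, $g_v$ is the product of an upper triangular matrix and an isometry. As $c_{v,1}\le\dots\le c_{v,n}$, removing the triangular factors changes $\uL_g$ by an amount bounded in terms of the $\norm{g_v^{\pm1}}$. So it is enough to consider frames.

\subsection{The systems}
For a permutation $\sigma$ of $\{1,\dots,n\}$ and $0\le k,j\le n$, put
\[
 \sigma[k]=\{\sigma(1),\dots,\sigma(k)\},\qquad
 r_{k,j}(\sigma)=\#\{i\in\sigma[k]\,;\,i>j\}.
\]
We write $\sigma\le_k\tau$ if $r_{k,j}(\sigma)\le r_{k,j}(\tau)$ for all $j$, and $\sigma\le\tau$ if this holds for all $k$. For families $\sigma=(\sigma_v)_{v\in S}$ of permutations, these relations are understood at each place.

\begin{definition}
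Let $E\ge0$ be a continuous non-decreasing function on $[0,\infty)$. Let $\uP=(P_1,\dots,P_n)$ be a map on $[0,\infty)$ with continuous non-decreasing components $P_1\le\dots\le P_n$, and put $M_k=P_1+\dots+P_k$. We call $\uP$ an \emph{$(\alpha,E)$-system} if there is a family of permutations $\sigma(q)=(\sigma_v(q))_{v\in S}$, right-continuous in $q$ with finitely many jumps in each bounded interval, such that the following holds.
\begin{itemize}
\item[(S1)] $|\uP(0)|\le E(0)$, and $|M_n(q)-\sum_{v,i}c_{v,i}(q)|\le E(q)$ for each $q$.
\item[(S2)] If $P_{k+1}-P_k>E$ throughout $[q,q']$, then $\sigma(q)\le_k\sigma(q')$ and
\[
 \Big|M_k(q')-M_k(q)-\sum_{v,j}\int_q^{q'}r_{k,j}(\sigma_v)\,d\alpha_{v,j}\Big|\le E(q').
\]
\end{itemize}
An \emph{$\alpha$-system} is an $(\alpha,0)$-system.
\end{definition}

Thus, in an $\alpha$-system, as long as $P_k<P_{k+1}$, the sum $M_k$ grows like $\sum_v\sum_{i\in\sigma_v[k]}c_{v,i}$, and the sets $\sigma_v[k]$ can only move up. This notion involves $S$ only as a set of indices.

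\subsection{Main results}

\begin{thmA}
There is a constant $C$, depending only on $K$, $S$ and $n$, such that the following holds for every weight $\alpha$. For each frame $g$, there is an $\alpha$-system $\uP$ with
\begin{equation}\label{eq:main}
 |\uL_g(q)-\uP(q)|\le C\big(1+\log\kappa(q)\big)\qquad(q\ge0).
\end{equation}
Conversely, for each $\alpha$-system $\uP$, there is a frame $g$ which satisfies \eqref{eq:main}.
\end{thmA}

If $S$ contains no archimedean place, the error is thus at most $C$ for all weights. For any $S$, it is bounded when the active $\alpha_{v,j}$ have slopes between two positive constants, in particular for all linear weights.

To recover the setting of \cite{PR}, take $S=\{w\}$ and $(c_{w,1},\dots,c_{w,n})=(0,\dots,0,q)$. Then $\kappa\le2$, and $\uL_g$ differs by $O(1)$ from the map $\uL_{\uxi}$ of \cite{PR}, where $\uxi$ is the last row of $g_w$. The $\alpha$-systems are here the generalized $n$-systems of \cite[\S4]{R16}, which include the $n$-systems and are uniform limits of them.

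Since $\kappa\le1+A$, Theorem A shows that spectra of exponents are always combinatorial.

\begin{cor}
Suppose that $A$ is unbounded. A subset of $\bR^n$ is the set of limit points of $\uL_g(q)/A(q)$ as $q\to\infty$, for some frame $g$, if and only if it is that of $\uP(q)/A(q)$ for some $\alpha$-system $\uP$. So these subsets depend neither on $K$ nor on the places which carry the weight.
\end{cor}

The logarithm in \eqref{eq:main} cannot be replaced by a function of smaller order.

\begin{thmB}
Let $K=\bQ$, $S=\{\infty\}$ and $n=3$. There are a weight $\alpha$ with $A(q)=q$ and a frame $g$ such that every $\alpha$-system $\uP$ satisfies
\[
 \limsup_{q\to\infty}\frac{|\uL_g(q)-\uP(q)|}{\log q}\ge\frac1{300}.
\]
\end{thmB}

By Theorem A, this map $\uL_g$ is not within $o(\log q)$ of any map of minima for the same weight at a $p$-adic place. Note that Theorem B concerns the first assertion of Theorem A. We do not know whether the logarithm is also needed in the converse assertion.

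\subsection{Outline of the paper}
Sections \ref{sec:local} to \ref{sec:comb} contain local, adelic and combinatorial preliminaries. In particular, we replace the weight by a staircase along which a single $\alpha_{v,j}$ grows at a time. In section \ref{sec:direct}, we show that $\uL_g$ is an $(\alpha,E)$-system with $E\ll1+\log\kappa$. Unlike for linear weights, the flags which realize the minima need not come close to a flag that is fixed by the whole path, so the permutations cannot simply be read off. We choose them as small as possible in the Bruhat order. In section \ref{sec:converse}, we realize any $(\alpha,E)$-system by a frame. There, a permutation is changed only in the directions which are currently expanded, and an auxiliary place absorbs the changes of scale. Theorem A follows in section \ref{sec:proofs} by a detour through $p$-adic places, and Theorem B is proved there too.

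The ideas of adding a concave function to a polygon, and of separating its combinatorial changes by generic shifts, come from \cite{DFSU,So}.

\section{Local metric estimates}\label{sec:local}

Fix $v\in S$. For real numbers, write $\eta\oplus\epsilon$ for $\eta+\epsilon$ if $v$ is archimedean, and for $\max\{\eta,\epsilon\}$ otherwise. A \emph{flag} is always a complete flag $W_0\subset\dots\subset W_n$, with $\dim W_k=k$.

For $1\le j<n$, write $K_v^n=F_{\le j}\oplus F_{>j}$ and $\ux=\ux_{\le j}+\ux_{>j}$, separating the first $j$ coordinates from the others. Put $\omega_j(z)\ux=\ux_{\le j}+z\ux_{>j}$. For a subspace $W$ and $\eta\ge0$, let $\rho_j(W,\eta)$ be the largest dimension of a subspace of $W$ contained in the cone $\norm{\ux_{\le j}}\le\eta\norm{\ux_{>j}}$. It follows from this definition that
\begin{align}
 &0\le\rho_j(W',\eta)-\rho_j(W,\eta)\le\dim(W'/W) &&\text{if } W\subseteq W',\label{eq:rho1}\\
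 &\rho_j(\omega_i(z)W,\eta)\ge\rho_j(W,\eta) &&\text{if } |z|_v\ge1,\ 1\le i<n,\label{eq:rho2}\\
 &\rho_j\big(fW,\eta\oplus O(\epsilon)\big)\ge\rho_j(W,\eta) &&\text{if } \norm{f-1}\le\epsilon\le1/2,\ \eta\le1.\label{eq:rho3}
\end{align}

By simultaneous diagonalization of hermitian forms, or of ultrametric seminorms, $W$ has a basis $\uw_1,\dots,\uw_k$ which is orthogonal for both seminorms $\norm{\ux_{\le j}}$ and $\norm{\ux_{>j}}$. We call the numbers
$s_i=\norm{(\uw_i)_{\le j}}/\norm{(\uw_i)_{>j}}\in[0,\infty]$,
listed in increasing order, the \emph{$j$-ratios} of $W$. We have $\rho_j(W,\eta)=\#\{i\,;\,s_i\le\eta\}$. For $|z|_v\ge1$, the map $\omega_j(z)$ divides the $j$-ratios by $|z|_v$, and by \eqref{eq:rho2} no $\omega_i(z)$ increases them. As the vectors $\omega_j(z)\uw_i$ are orthogonal, a Pl\"ucker vector $\uX$ of $W$ satisfies
\begin{equation}\label{eq:phi}
 \log\frac{\norm{\omega_j(z)\uX}}{\norm{\uX}}=\sum_{i=1}^k\phi(s_i,|z|_v),
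 \qquad \phi(s,y)=\log\frac{\norm{(s,y)}}{\norm{(s,1)}}.
\end{equation}
Here the norm of a pair is euclidean or maximum according to $v$, and $\phi(\infty,y)=0$.

We say that a flag $Y$ is \emph{$j$-split} if $Y_k=(Y_k\cap F_{\le j})\oplus(Y_k\cap F_{>j})$ for each $k$. Then $\rho_j(Y_k,\eta)=\dim(Y_k\cap F_{>j})$ for all $\eta$, and
\begin{equation}\label{eq:split}
 \rho_i(Y_k,\eta)=
 \begin{cases}
 \rho_i(Y_k\cap F_{>j},\eta)&\text{if } i>j,\\
 \rho_i(Y_k\cap F_{\le j},\eta)+\dim(Y_k\cap F_{>j})&\text{if } i<j.
 \end{cases}
\end{equation}
Indeed, the inequality $\ge$ is clear. For the reverse one, take a subspace of $Y_k$ in the cone, and project it to $F_{>j}$ if $i>j$, or intersect it with $F_{\le j}$ if $i<j$.

\begin{lemma}\label{lem:split}
Let $\epsilon>0$ be small enough, and let $W$ be a flag such that no $W_k$ has a $j$-ratio in $[\epsilon,1/\epsilon]$. Then there is a matrix $f$ with $\norm{f^{\pm1}-1}\ll\epsilon$ such that $Y=fW$ is $j$-split and $\dim(Y_k\cap F_{>j})=\rho_j(W_k,1)$ for each $k$.
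\end{lemma}

\begin{proof}
Using a basis of $W_k$ as above, we see that both components of a unit vector of $W_k$ lie within $O(\epsilon)$ of $W_k$. Take a unit vector of $W_k$ at distance $1$ from $W_{k-1}$. One of its two components, say $\uy_k$, is at distance at least $1/2$ from $W_{k-1}$, and is within $O(\epsilon)$ of some $\uw'_k\in W_k$. The matrix of the basis $(\uw'_k)$ and its inverse are bounded. So the map $f$ which sends each $\uw'_k$ to $\uy_k$ has the first two properties. The last one follows from \eqref{eq:rho3} applied to $f$ and $f^{-1}$.
\end{proof}

\section{Adelic geometry of numbers}\label{sec:adelic}

Let $d\le n$ and $g\in\GL_d(K_\bA)$, where $K_\bA$ is the ring of ad\`eles. For a subspace $V$ of $K^d$ with Pl\"ucker vector $\uX$, put
\[
 h_g(V)=\sum_v\nu_v\log\norm{g_v\uX}_v,
\]
with $h_g(0)=0$. Let $\mu_k(g)$ be the least $t$ such that the lines of height $h_g\le t$ span a space of dimension at least $k$, and let $\mu(g)=(\mu_1(g),\dots,\mu_d(g))$. We call $\mu_d(g)-\mu_1(g)$ the \emph{spread} of $g$. A matrix given at some places only is taken to be $1$ at the others.

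We use reduction theory (see \cite{Sp}) in the following form: each $g$ is a product $g_0\,a\,\gamma$, where $g_0$ lies in a fixed compact subset of $\GL_d(K_\bA)$, $a$ is diagonal and $\gamma\in\GL_d(K)$.

\begin{lemma}\label{lem:reduced}
\begin{itemize}
\item[(i)] For each $g$ there is a flag $V$ of $K^d$, which we call \emph{reduced}, such that $h_g(V_k)=\mu_1(g)+\dots+\mu_k(g)+O(1)$, and such that each subspace $W\ne V_k$ of dimension $k$ satisfies
\[
 h_g(W)\ge h_g(V_k)+\mu_{k+1}(g)-\mu_k(g)-O(1).
\]
\item[(ii)] Suppose that $|h_g-h_{g'}|\le R$ on all subspaces. If reduced flags of $g$ and $g'$ differ in dimension $k$, then $\mu_{k+1}(g')-\mu_k(g')\le2R+O(1)$.
\item[(iii)] If $P_1\le\dots\le P_d$ and some flag $V$ has $|h_g(V_k)-P_1-\dots-P_k|\le R$ for all $k$, then $\mu_k(g)=P_k+O(1+R)$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $g$ is diagonal with entries $a_i$ of non-decreasing modules $|a_i|_\bA$. By the product formula, $h_g(W)\ge\sum_{i\in I}\log|a_i|_\bA$ whenever the Pl\"ucker coordinate of $W$ of index $I$ is non-zero. So $\mu_i(g)=\log|a_i|_\bA$ and the standard flag is reduced. Part (ii) follows by applying (i) to both $g$ and $g'$.

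For (iii), we may assume that $V$ is standard and, after multiplying by local isometries, that $g$ is upper triangular. Let $I$ be the set of $i$ with $W\cap V_i\neq W\cap V_{i-1}$. The coordinate of index $I$ gives $h_g(W)\ge\sum_{i\in I}(h_g(V_i)-h_g(V_{i-1}))$. So the least height in dimension $k$ is $P_1+\dots+P_k+O(R)$, and we conclude by (i).
\end{proof}

For subspaces $V\subset V'$ of $K^n$, an element $g\in\GL_n(K_\bA)$ induces an adelic matrix of size $\dim(V'/V)$, once we choose a basis of $V'/V$ and orthonormal bases of the local quotients $g_vV'/g_vV$. The height of $W/V$ for this matrix is $h_g(W)-h_g(V)$. We will apply the next two lemmas to such quotients.

\begin{lemma}\label{lem:dense}
Let $g\in\GL_d(K_\bA)$ have spread $O(1)$, let $B\ge1$, and let $Y_v$ be a flag of $K_v^d$ for each $v\in S$. There is a flag $V$ of $K^d$ with $h_g(V_k)=(k/d)h_g(K^d)+O(B)$ for all $k$, such that $g_vV=f_vY_v$ with $\norm{f_v-1}\le e^{-B}$ for each $v\in S$.
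\end{lemma}

\begin{proof}
The group of id\`ele classes of module $1$ is compact. So, after multiplying $g$ by a scalar id\`ele and changing the basis of $K^d$, we may assume that $g$ lies in a fixed compact set. Let $o_v$ be an isometry which maps the standard flag to $Y_v$.

Fix $\beta\in K^*$ with $|\beta|_v<1$ for all $v\in S$, and a compact set $\Omega$ with $K_\bA=K+\Omega$. Then $K_\bA=K+\beta^\ell\Omega$ for each $\ell$. Apply this, with a suitable $\ell\ll B$, to the entries of the adelic matrix equal to $g_v^{-1}o_v$ on $S$ and to $0$ elsewhere. We get a matrix $\gamma$ over $K$, with entries of logarithmic height $O(B)$, such that $f_v=g_v\gamma o_v^{-1}$ is within $e^{-B}$ of $1$ for each $v\in S$. The image $V$ of the standard flag under $\gamma$ satisfies $-O(1)\le h_g(V_k)\ll B$, as required.
\end{proof}

For each $v\in S$, fix $\pi_v\in K_v$ with $|\pi_v|_v>1$, and put $\lambda_v=\nu_v\log|\pi_v|_v$. The next lemma is a non-divergence statement of a familiar kind. Its proof follows the height function method of \cite{EMM}.

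\begin{lemma}\label{lem:balance}
There is a constant $C_1$ with the following property. Let $v\in S$, $0<j<d$ and $B\ge1$, and let $g\in\GL_d(K_\bA)$ have spread $s$. For each integer $\ell\ge C_1(s+B)$, there is a $(d-j)\times j$ matrix $\Xi$ over $K_v$ with $\norm{\Xi}\le e^{-B}$ such that $\omega_j(\pi_v^\ell)u_\Xi\,g$ has spread at most $C_1$, where
$u_\Xi=\left(\begin{smallmatrix}1&0\\ \Xi&1\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
For $W$ of dimension $k$, put $\delta_g(W)=(k/d)h_g(K^d)-h_g(W)$. Let $\Psi(g)$ be the supremum of $\delta_g(W)/(k(d-k))$ over all proper non-zero $W$. By Lemma \ref{lem:reduced}(i), we have $1+s\asymp1+\max\{0,\Psi(g)\}$.

Let $V$ be a reduced flag of $g$. For $\Xi$ in a dense Zariski open set, each $u_\Xi g_vV_k$ projects to the last $d-j$ coordinates with rank $\min\{k,d-j\}$. By compactness of the flag variety, we can choose $\Xi$ with $\norm{\Xi}\le1$ so that, for each $k$, the corresponding component of the Pl\"ucker vector is comparable in norm to the whole vector. Put $g'=\omega_j(\pi_v^M)u_\Xi\,g$ with $M\ge1$. As $\min\{k,d-j\}\ge k(d-j)/d+1/d$, we get
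\[
 \delta_{g'}(V_k)\le\delta_g(V_k)-M\lambda_v/d+O(1)\qquad(0<k<d).
\]
Let $V'$ be a reduced flag of $g'$, and choose $k$ for which $\psi=\delta_{g'}(V'_k)/(k(d-k))$ is maximal. Then $\Psi(g')\le\psi+O(1)$, and taking a second difference in $k$ gives $\mu_{k+1}(g')-\mu_k(g')\ge2\psi-O(1)$. By Lemma \ref{lem:reduced}(ii), either $\psi\ll M$ or $V'_k=V_k$. So, for a large constant $M_0$ and $M_0\le M\le2M_0$, we obtain
\[
 \Psi(g')\le\max\{\Psi(g)-1,\,O(1)\}.
\]
Now write $\ell=\ell_0+M_1+M_2+\cdots$ with all $M_i\in[M_0,2M_0]$ and $\ell_0\asymp B$. Starting from $\omega_j(\pi_v^{\ell_0})g$, whose spread is $O(s+B)$, apply the above with $M_1,M_2,\dots$ in turn. If $C_1$ is large, the final spread is $O(1)$. The matrices $\Xi_i$ used on the way combine into
$\Xi=\pi_v^{-\ell_0}(\Xi_1+\pi_v^{-M_1}\Xi_2+\cdots)$, which has norm at most $e^{-B}$ for a suitable $\ell_0$.
\end{proof}

\section{Combinatorial results}\label{sec:comb}

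\subsection{The Bruhat order}
The relation $\le$ on permutations is the Bruhat order \cite[Theorem 2.1.5]{BB}. We call $(r_{k,j}(\sigma))_{k}$ the \emph{$j$-th column} of $\sigma$. It encodes the set of positions at which $\sigma$ takes values larger than $j$. We need four facts.

\begin{itemize}
\item[(B1)] Let $\{0,n\}\subseteq D\subseteq\{0,\dots,n\}$. Let $\sigma^D$ be obtained by sorting the values of $\sigma$ increasingly on each interval $(p,p']$ between consecutive elements of $D$. For $p\le k\le p'$, we have
\[
 r_{k,j}(\sigma^D)=\max\{r_{p,j}(\sigma),\ r_{p',j}(\sigma)-(p'-k)\}.
\]
Hence $\sigma^D\le\tau$ as soon as $\sigma\le_k\tau$ for all $k\in D$.
\item[(B2)] Dually, a non-empty set of permutations defined by prescribing some columns has a largest element $\tau$. For $j$ between consecutive prescribed indices $i<i'$ (including $0$ and $n$), it satisfies $r_{k,j}(\tau)=\min\{r_{k,i}(\tau),\,r_{k,i'}(\tau)+i'-j\}$. So the relation $\sigma\le\tau$ need only be checked on the prescribed columns.
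\item[(B3)] The set of all $\tau\ge\sigma$ with a prescribed $j$-th column, if non-empty, has a least element.
\item[(B4)] Suppose that $\tau\le\sigma$ have different $j$-th columns. Then there are values $i\le j<i'$, with $i$ to the left of $i'$ in $\tau$, whose exchange yields $\tau'$ with $\tau<\tau'\le\sigma$.
\end{itemize}

The first two are immediate. The third is Deodhar's lemma \cite{De} for a coset of a maximal parabolic subgroup. The fourth is also known (compare \cite[\S2]{KLS}), and here is a short proof. Take $\tau'$ minimal in the interval $[\tau,\sigma]$ such that its $j$-th column differs from that of $\tau$. It suffices to show that $\tau'$ covers $\tau$. If not, $\tau'$ covers two distinct elements of $[\tau,\tau']$, because an interval of length two has two middle elements \cite[Lemma 2.7.3]{BB}. Both have the $j$-th column of $\tau$. This is impossible, as a transposition of positions which changes the $j$-th column of $\tau'$ is determined by the new column.

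\subsection{Convex polygons}
Given real numbers $(y_k)_{k\in D}$ with $\{0,n\}\subseteq D$, their \emph{polygon} is the largest convex sequence $(N_k)_{0\le k\le n}$ with $N_k\le y_k$ on $D$. An index $k\in D$ \emph{touches} if $N_k=y_k$. The \emph{vertices} are $0$, $n$ and the indices where $N$ is strictly convex. They all touch, and omitting indices which do not touch leaves $N$ unchanged.

\begin{lemma}\label{lem:polygon}
Let $P_1\le\dots\le P_n$ have partial sums $M_k$, and let $R>0$. Suppose that $D$ contains each $k$ with $P_{k+1}-P_k>R$, and that $|y_k-M_k-4Rk(n-k)|\le R$ on $D$. Then $N_k=M_k+O(R)$ for all $k$, and $P_{k+1}-P_k\ge4R$ for each touching index $k\ne0,n$.
\end{lemma}

\begin{proof}
Since $M$ is convex, we have $N\ge M-R$. The sequence $x_k=N_k-M_k-4Rk(n-k)$ has second difference at least $8R-(P_{k+1}-P_k)$ at $k$. This is positive outside $D$, so $x$ attains its maximum on $D$, and $x\le R$. If $k$ touches, then $x_k\ge-R$, so that this second difference is at most $4R$.
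\end{proof}

\begin{proposition}\label{prop:exact}
If $E>0$ is constant, each $(\alpha,E)$-system $\uP$ is within $O(E)$ of an $\alpha$-system.
\end{proposition}

\begin{proof}
On each connected component of $\{P_{k+1}-P_k>E\}$, condition (S2) gives a function $f_k$ with $df_k=\sum_{v,j}r_{k,j}(\sigma_v)\,d\alpha_{v,j}$ and $|f_k-M_k|\le E$. Put $y_k=f_k+4Ek(n-k)$ there, and put $y_0=0$ and $y_n=\sum_{v,i}c_{v,i}$. Let $N(q)$ be the polygon of those $y_k(q)$ which are defined, and let $P'_k=N_k-N_{k-1}$.

By Lemma \ref{lem:polygon}, we have $\uP'=\uP+O(E)$, and only indices with $P_{k+1}-P_k\ge4E$ can touch, besides $0$ and $n$. Hence $\uP'(0)=0$. Moreover, locally in $q$, we may use a fixed set $D$ in the formula
\[
 P'_k=\max_{p\in D,\ p<k}\ \min_{p'\in D,\ p'\ge k}\frac{y_{p'}-y_p}{p'-p}.
\]
So $P'_k$ is continuous and non-decreasing. On an interval where $P'_k<P'_{k+1}$, we have $N_k=y_k$. Thus $\uP'$ is an $\alpha$-system, with the same permutations as $\uP$.
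\end{proof}

\subsection{Staircases}\label{ssec:stairs}
Let $E\ge1+\log\kappa$ be continuous and non-decreasing, and let $\Lambda$ be a large integer. Implied constants are independent of $\Lambda$ until it is fixed. Put $T(q)=\Lambda^{i+2}$ when $\Lambda^i\le E(q)<\Lambda^{i+1}$, so that $\Lambda E\le T\le\Lambda^2E$.

Set $q_{-1}=0$ and $\halpha^{(0)}=0$. Given $\halpha^{(m)}$, let $q_m$ be the least $q$ such that $\alpha_{v,j}(q)-\halpha^{(m)}_{v,j}\ge T(q)$ for some pair $(v,j)$. Choose such a pair, and get $\halpha^{(m+1)}$ by adding $T_m=T(q_m)$ to that coordinate. We call this \emph{step $m$}, with \emph{label} $(v,j)$ and \emph{mesh} $T_m$. If there is no such $q$, we put $q_m=\infty$ and stop. The $q_m$ are non-decreasing, finitely many lie in each bounded interval, and
\begin{equation}\label{eq:stairs}
 0\le\alpha_{v,j}(q)-\halpha^{(m)}_{v,j}\le T(q)\qquad(q_{m-1}\le q\le q_m)
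\end{equation}
for all $(v,j)$. An \emph{epoch} is a maximal run of steps with the same mesh.

Let $(r_i)_{m\le i\le m'}$ be a non-decreasing sequence in $\{0,\dots,n\}$, and let $r$ be a non-decreasing integer valued function with $r_i\le r\le r_{i+1}$ on $(q_i,q_{i+1})$. Writing both as sums of functions with values $0$ and $1$, we deduce from \eqref{eq:stairs} that
\begin{equation}\label{eq:abel}
 \int_{q_m}^{q_{m'}}r\,d\alpha_{v,j}=\sum r_iT_i+O(T_{m'}),
\end{equation}
where the sum runs over the steps $i\in[m,m')$ with label $(v,j)$.

The irregularity enters only through the next lemma.

\begin{lemma}\label{lem:sum}
Let $\theta,\eta>0$ and $\epsilon_m=e^{-\theta T_m}$. If $\Lambda$ is large enough in terms of $\theta$, $\eta$, $n$ and $S$, then each $\epsilon_m$ is at most $\eta$. Moreover, for each active pair $(v,j)$ with $v$ archimedean, we have $\sum\epsilon_m\le\eta$ over any run of consecutive steps avoiding the label $(v,j)$.
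\end{lemma}

\begin{proof}
Let $m,\dots,m'$ be the steps of the run with a given mesh $T$. By \eqref{eq:stairs}, the function $\alpha_{v,j}$ grows by at most $T$ on $[q_m,q_{m'}]$. So $A$ grows there by at most $T\kappa(q_{m'})\le Te^{T/\Lambda}$. Using \eqref{eq:stairs} again, the number of these steps is $O(e^{T/\Lambda})$. For $\Lambda\ge2/\theta$, the sum is thus $O(\sum_{i\ge2}e^{-\theta\Lambda^i/2})$.
\end{proof}

We parametrize the staircase by arc length, as $\halpha(t)$, so that step $m$ occupies an interval $[t_m,t_{m+1}]$ of length $T_m$, with $t_0=0$. Define a diagonal matrix $a(t)$ by
\[
 a_v(t)=\prod_j\omega_j\Big(\pi_v^{\lfloor\halpha_{v,j}(t)/\lambda_v\rfloor}\Big)\qquad(v\in S).
\]
For each $g\in\prod_{v\in S}\GL_n(K_v)$, it follows from \eqref{eq:stairs} that
\begin{equation}\label{eq:Lmu}
 \uL_g(q)=\mu(a(t_m)g)+O(T(q))\qquad(q_{m-1}\le q\le q_m).
\end{equation}

\section{From frames to systems}\label{sec:direct}

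The aim of this section is the following result.

\begin{proposition}\label{prop:direct}
There is a constant $C_2\ge1$ such that $\uL_g$ is an $(\alpha,C_2(1+\log\kappa))$-system for each weight $\alpha$ and each frame $g$.
\end{proposition}

Let $v\in S$. We say that a permutation $\sigma$ \emph{lies below} a flag $W$ of $K_v^n$, with \emph{tolerances} $(\eta_i)$, if
\[
 r_{k,i}(\sigma)\le\rho_i(W_k,\eta_i)
\]
for all $k$ and all $i$ such that $(v,i)$ is active. The point of the next lemma is that the tolerances are not multiplied by a constant.

\begin{lemma}\label{lem:lift}
Let $(v,j)$ be active, and let $W$ and $\epsilon$ be as in Lemma \ref{lem:split}. Suppose that $\sigma$ lies below $W$ with tolerances $\eta_i\le1/2$. Then there is $\sigma'\ge\sigma$ with $r_{k,j}(\sigma')=\rho_j(W_k,1)$ for all $k$, which lies below $W$ with tolerance $\epsilon$ at $j$ and $\eta_i\oplus O(\epsilon)$ at each $i\ne j$.
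\end{lemma}

\begin{proof}
Let $Y$ be the $j$-split flag given by Lemma \ref{lem:split}. By \eqref{eq:rho3}, $\sigma$ lies below $Y$ with tolerances $\eta'_i=\eta_i\oplus O(\epsilon)$. By (B2) and (B3), there is a least $\sigma'\ge\sigma$ whose $j$-th column is $(\dim Y_k\cap F_{>j})_k$.

Fix $i\ne j$ with $(v,i)$ active. As functions of $k$, both $\rho_i(Y_k,\eta'_i)$ and $\dim(Y_k\cap F_{>j})$ have increments $0$ or $1$, with totals $n-i$ and $n-j$. By \eqref{eq:split}, the jumps of the first are among those of the second if $i>j$, and conversely if $i<j$. Hence they are the $i$-th and $j$-th columns of some permutation. By (B2), the largest such permutation $\tau$ satisfies $\tau\ge\sigma$. Therefore $\tau\ge\sigma'$, which gives $r_{k,i}(\sigma')\le\rho_i(Y_k,\eta'_i)$. We return from $Y$ to $W$ using \eqref{eq:rho3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:direct}]
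Form the staircase for $E=1+\log\kappa$. Put $g^{(m)}=a(t_m)g$, and let $V^{(m)}$ be a reduced flag of $g^{(m)}$.

If step $m$ has label $(v,j)$, then $g_v^{(m+1)}=\omega_j(z_m)g_v^{(m)}$ for a power $z_m$ of $\pi_v$ with $\nu_v\log|z_m|_v=T_m+O(1)$. The spaces $g_v^{(m)}V_k^{(m)}$ have at most $n^2$ $j$-ratios in all. Fix a small constant $\theta>0$, and put $\epsilon_m=e^{-\theta T_m}$. For large $\Lambda$, the box principle gives a power $z'_m$ of $\pi_v$, with $1\le|z'_m|_v\le|z_m|_v$, such that the flag
\[
 W^{(m)}=\omega_j(z'_m)\,g_v^{(m)}V^{(m)}
\]
has no $j$-ratio in $[\epsilon_m,1/\epsilon_m]$. Put $\rho^{(m)}_k=\rho_j(W_k^{(m)},1)$.

\medskip
$\mathbf{1}^\circ$ We construct families $\sigma^{(m)}$ such that $r_{k,j}(\sigma_v^{(m)})=\rho_k^{(m)}$ for the label $(v,j)$ of step $m$, and such that $\sigma^{(m-1)}\le_k\sigma^{(m)}$ whenever $V_k^{(m-1)}=V_k^{(m)}$.

To this end, we follow the staircase while keeping, at each place of $S$, a permutation which lies below the current image of the current flag. We start with the identity, which lies below any flag with tolerances $0$. By \eqref{eq:rho2}, moving along the staircase preserves this property.

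At time $t_m$, we change the flag from $V^{(m-1)}$ to $V^{(m)}$ and we replace each $\sigma_v$ by $\sigma_v^D$, where $D$ is the set of dimensions in which the two flags agree. By (B1) and \eqref{eq:rho1}, the property persists with the same tolerances. On reaching $W^{(m)}$, we apply Lemma \ref{lem:lift} at the place of step $m$, and we call the resulting family $\sigma^{(m)}$.

The tolerance attached to $(v,i)$ is reset to $\epsilon_m$ at each step with this label, and otherwise passes from $\eta$ to at most $\eta\oplus O(\epsilon_m)$. By Lemma \ref{lem:sum}, we can now fix $\Lambda$ so that all tolerances stay below $1/2$. So the construction never fails.

\medskip
$\mathbf{2}^\circ$ We show that, if $V_k^{(i)}=V$ for $m\le i\le m'$, then
\begin{equation}\label{eq:growth}
 h_{g^{(m')}}(V)-h_{g^{(m)}}(V)=\sum_{m\le i<m'}\rho_k^{(i)}T_i+O(T_{m'}).
\end{equation}
Fix a label $(v,j)$ and follow one of the $k$ ordered $j$-ratios of the image of $V$ in $K_v^n$. Let $s$ be its value at the start of a step $i$ with this label, and let $y=|z_i|_v$. By \eqref{eq:phi}, it contributes $\nu_v\phi(s,y)$ to the left-hand side. At the next such step, its value is at most $s/y$.

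If $s>y$, the ratio is not counted in $\rho_k^{(i)}$, and $\phi(s,y)=O(y/s)$. If $s<1$, it is counted, and $\phi(s,y)=\log y+O(s)$. These errors are dominated by geometric series. At most two steps fall in neither case, and each contributes an error $O(T_{m'})$. Finally, the differences $\nu_v\log|z_i|_v-T_i$ telescope over successive steps with label $(v,j)$. This proves \eqref{eq:growth}.

\medskip
$\mathbf{3}^\circ$ Put $\sigma(q)=\sigma^{(m)}$ on $[q_m,q_{m+1})$, and take the identity for $q<q_0$. Condition (S1) follows from Lemma \ref{lem:reduced}(i) and \eqref{eq:Lmu}. Suppose that $L_{g,k+1}-L_{g,k}>C_2E$ on $[q,q']$, with $C_2$ large. Then $q>q_0$ by \eqref{eq:Lmu}, and Lemma \ref{lem:reduced}(ii) gives $V_k^{(i-1)}=V_k^{(i)}$ for each $q_i\in[q,q']$. So $\sigma(q)\le_k\sigma(q')$. The estimate in (S2) follows from Lemma \ref{lem:reduced}(i) together with \eqref{eq:stairs}--\eqref{eq:Lmu} and \eqref{eq:growth}.
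\end{proof}

\section{From systems to frames}\label{sec:converse}

We prove the converse in a form which allows an arbitrary error function.

\begin{proposition}\label{prop:converse}
Let $\uP$ be an $(\alpha,E)$-system with $E\ge1+\log\kappa$. Then there is a frame $g$ such that $|\uL_g(q)-\uP(q)|\ll E(q)$ for each $q\ge0$.
\end{proposition}

Form the staircase for $E$. Put $\sigma^{(m)}=\sigma(q_m)$, $B_m=\theta T_m$ and $\epsilon_m=e^{-B_m}$. We will choose $\theta$ small and then $\Lambda$ large, with $B_m\ge1$. Implied constants depend on neither until the end of the proof. Within an epoch, we simply write $T$, $B$ and $\epsilon$.

\subsection{A moving polygon}
By (S1) and \eqref{eq:stairs}, each $P_k$ grows by at most $C_3T_m$ on $[q_{m-1},q_m]$, for a constant $C_3$. Let $D_m$ consist of $0$, $n$ and the indices $k$ with $(P_{k+1}-P_k)(q_m)>(C_3+1)T_m$. For the latter, we have $P_{k+1}-P_k>T_m\ge E$ throughout $[q_{m-1},q_m]$.

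Fix an epoch. For $k\ge1$, consider a maximal run of its steps with $k\in D_m$. By (S1), (S2) and \eqref{eq:abel}, there is a continuous function $f_k(t)$ on this run such that, on each step $m$ with label $(v,j)$,
\[
 f_k(t_m)\in T\bZ,\qquad f_k'(t)=r_{k,j}(\sigma_v^{(m)}),\qquad f_k(t)=M_k(q_m)+O(T).
\]
Fix once and for all $\varphi_1,\dots,\varphi_{n-1}\in(0,1)$ which, together with $1$, are linearly independent over $\bQ$, and let $\varphi_0=\varphi_n=0$. For a large integer constant $C_4$, put $f_0=0$ and
\[
 y_k(t)=f_k(t)+4C_4Tk(n-k)+\varphi_kT.
\]
On step $m$, let $N(t)$ be the polygon of $(y_k(t))_{k\in D_m}$. Lemma \ref{lem:polygon}, with $R=C_4T$, gives
\begin{equation}\label{eq:NM}
 N_k(t)=M_k(q_m)+O(T)\qquad(t_m\le t\le t_{m+1}).
\end{equation}
It also shows that touching indices belong to $D_{m\pm1}$, when step $m\pm1$ is in the same epoch. So $N$ is continuous on each epoch.

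Suppose that the points $(k,y_k(t))$ of indices $p<k<p'$ are collinear at time $t_m+sT$, with $0\le s\le1$. This means that
\[
 (p'-p)\varphi_k-(p'-k)\varphi_p-(k-p)\varphi_{p'}=x+x's,
\]
where $x,x'$ are integers and $x'=O(1)$. The left-hand side is irrational. So $x'\neq0$, and $s$ lies in a finite subset of $(0,1)$ which depends only on $n$. Distinct triples give non-proportional linear forms in $\varphi_1,\dots,\varphi_{n-1}$, hence distinct values of $s$. Cutting each step at all points of this finite set, we get $O(1)$ \emph{pieces} of length $\gg T$. In the interior of a piece, the set $D$ of vertices of $N$ is constant.

A \emph{block} of a piece is a pair $p<p'$ of consecutive elements of $D$, and $k$ is \emph{inside} it if $p<k<p'$. If the piece belongs to step $m$ with label $(v,j)$, we say that the block is \emph{mixed} when $\sigma_v^{(m)}$ takes on $(p,p']$ both values $\le j$ and values $>j$. We have the following properties.
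\begin{itemize}
\item[(N1)] If $k$ is not inside a mixed block, then $N_k$ has slope $r_{k,j}(\sigma_v^{(m)})$.
\item[(N2)] Between two pieces of a step, $D$ gains or loses at most one index. On the side where this index is absent, it is inside a mixed block.
\item[(N3)] From step $m-1$ to step $m$, the set $D$ is unchanged within an epoch, and can only shrink at a change of epoch. In both cases, $\sigma^{(m-1)}\le_k\sigma^{(m)}$ for each $k$ in the new set $D$.
\end{itemize}
Property (N1) is clear. Property (N2) holds because at most one triple is collinear at a time, and $x'\neq0$ forces its block to be mixed. For (N3), note that no triple is collinear at $t_m$, and that the new $D$ is contained in $D_m$. At a change of epoch, \eqref{eq:NM} shows that the old polygon has second difference at least $T_m-O(T_{m-1})$ at each $k\in D_m\setminus\{0,n\}$, and this is positive for large $\Lambda$.

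\subsection{Construction of flags}
For $v\in S$, the indices $j$ with $(v,j)$ active cut $\{1,\dots,n\}$ into intervals, and so decompose $K_v^n$ into coordinate subspaces. Let $Z_v$, $U_v$ and $U_v^-$ be the corresponding groups of block diagonal, block lower unipotent and block upper unipotent matrices. Near the identity, each matrix factors uniquely as a product of elements of $U_v^-Z_v$ and $U_v$, in either order, and the factors are Lipschitz functions of the matrix.

An orthonormal basis $(\uy_1,\dots,\uy_n)$ is \emph{graded} if each $\uy_i$ lies in the same summand as the $i$-th standard vector. A \emph{flag of type $\tau$} is a flag of the form $Y_k=\langle\uy_i\,;\,i\in\tau[k]\rangle$ for a graded basis. By orthonormalization in each summand, $Z_v$ preserves the set of flags of type $\tau$.

We follow the staircase while maintaining a matrix $G\in\GL_n(K_\bA)$, a flag $V$ of $K^n$ and, for each $v\in S$, a permutation $\tau_v$, a flag $Y_v$ of type $\tau_v$ and a matrix $b_v\in U_v^-$ close to $1$, such that
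\begin{equation}\label{eq:inv}
 G_v\in a_v(t)U_v\qquad\text{and}\qquad G_vV_k=b_vY_{v,k}\quad(k\in D).
\end{equation}
During step $m$, we will also have $\tau_v\le\sigma_v^{(m)}$. At the start, all matrices and permutations are the identity and all flags are standard. We measure the errors
\[
 e_k=h_G(V_k)-N_k(t).
\]

Time advances by the following operation, during a step with label $(v,j)$. Let $\omega=\omega_j(\pi_v^\ell)$ with $\ell\ge0$, and let $u_0\in U_v$ with $\norm{u_0-1}\le\epsilon$. Suppose that $\omega u_0Y_{v,k}=b_0Y'_k$ for all $k\in D$, where $Y'$ is a flag of some type $\tau'$ and $b_0\in U_v^-$ has $\norm{b_0-1}\le\epsilon$. Factor $u_0b_v^{-1}=(b'\zeta)^{-1}u$ with $b'\in U_v^-$, $\zeta\in Z_v$ and $u\in U_v$. Then $b'-b_v$, $\zeta-1$ and $u-1$ are $O(\epsilon)$. To \emph{push by $(u_0,\ell)$} means to replace $G_v$ by
\begin{equation}\label{eq:push}
 \omega uG_v=(\omega b'\omega^{-1})\,\zeta\,\big(\omega u_0b_v^{-1}G_v\big).
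\end{equation}
Then \eqref{eq:inv} persists, with $\tau_v$ replaced by $\tau'$, with $Y_v$ replaced by $\zeta Y'$, and with $b_v$ replaced by
\begin{equation}\label{eq:newb}
 (\omega b'\omega^{-1})(\zeta b_0\zeta^{-1})=\omega b_v\omega^{-1}+O(\epsilon).
\end{equation}
The construction consists of four kinds of moves.

\medskip
(a) \emph{At the start of an epoch.} Here $e_k=O(T)$ for the new polygon, by \eqref{eq:NM} and the estimate \eqref{eq:err} below for the preceding epoch, if any. Let $v_0\notin S$ be a fixed place. We multiply $G_{v_0}$ on the left by a matrix which is diagonal in an orthonormal basis adapted to the flag $G_{v_0}V$, with diagonal entries of absolute value $e^{O(T)}$, chosen so that $e_k=O(1)$ for all $k$. As the meshes of the epochs grow geometrically, we always have
\begin{equation}\label{eq:aux}
 \log\norm{G_{v_0}^{\pm1}}\le O(T).
\end{equation}

\medskip
(b) \emph{At the start of step $m$, with label $(v,j)$.} At each place $v'\in S$, we replace $\tau_{v'}$ by $\tau_{v'}^D$, keeping the graded basis. This preserves \eqref{eq:inv}, and gives $\tau_{v'}\le\sigma_{v'}^{(m)}$ by (N3) and (B1).

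If $\tau_v$ and $\sigma_v^{(m)}$ have different $j$-th columns, take $i\le j<i'$ and $\tau'$ as in (B4). Let $\ell$ be least such that $z=\pi_v^{-\ell}$ has $|z|_v\le\epsilon$. Let $u_0$ send $\uy_i$ to $\uy_i+z\uy_{i'}$, let $b_0$ send $\uy_{i'}$ to $\uy_{i'}+z\uy_i$, and let them fix the other basis vectors. Then $\omega_j(\pi_v^{2\ell})u_0Y_v=b_0Y'$, where $Y'$ is the flag of type $\tau'$ for the same basis. We push by $(u_0,2\ell)$. After $O(1)$ such pushes, which take a total time $O(B)$, the $j$-th columns of $\tau_v$ and $\sigma_v^{(m)}$ agree.

\medskip
(c) \emph{On each piece, or on what remains of it after} (b). Let $G'$ be obtained from $G$ by replacing $G_{v'}$ with $b_{v'}^{-1}G_{v'}$ for each $v'\in S$. For each mixed block $p<p'$, we apply Lemma \ref{lem:balance} to the matrix induced by $G'$ on $V_{p'}/V_p$. At $v$, we use for this the basis of the $\uy_i$ with $i\in\tau_v[p']\setminus\tau_v[p]$, in the order of their indices, and we take the exponent $\ell$ which brings us to the end of the piece. The hypothesis on $\ell$ is checked in \S\ref{ssec:heights}.

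The direct sum $u_0$ of the resulting unipotent maps, with the identity on the other blocks, belongs to $U_v$ and fixes $Y_{v,k}$ for each $k\in D$. We push by $(u_0,\ell)$, with $b_0=1$. By \eqref{eq:push}, the quotient attached to each mixed block now has spread $O(1)$.

\medskip
(d) \emph{At the end of each piece.} With the new $G'$, we apply Lemma \ref{lem:dense} to each mixed block $p<p'$ and to the flags induced by the $Y_{v'}$. This replaces the spaces $V_k$ inside these blocks by new ones, for which
\begin{equation}\label{eq:chord}
 e_k=\frac{(p'-k)e_p+(k-p)e_{p'}}{p'-p}+O(B).
\end{equation}
For each $v'\in S$, it also gives a matrix $f$ with $\norm{f-1}\le\epsilon$ such that $G_{v'}V_k=b_{v'}fY_{v',k}$ for all these $k$ and all $k\in D$. Factor $b_{v'}f=u^{-1}b'\zeta$ with $u\in U_{v'}$, $b'\in U_{v'}^-$ and $\zeta\in Z_{v'}$. Again $u-1$ and $b'-b_{v'}$ are $O(\epsilon)$. We replace $G_{v'}$, $b_{v'}$ and $Y_{v'}$ by $uG_{v'}$, $b'$ and $\zeta Y_{v'}$. Then \eqref{eq:chord} still holds, and \eqref{eq:inv} now holds also for each $k$ inside a mixed block. By (N2) and (N3), it therefore holds for the next piece.

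\subsection{The size of the perturbations}
Let $\eta_0>0$ be a small constant. We claim that, for large $\Lambda$, we always have $\norm{b_v-1}\le\eta_0$. We also claim that the values of $G_v$ at any two stages, at times $t\le t'$, are related by
\begin{equation}\label{eq:shadow}
 G_v^{\mathrm{later}}=a_v(t')a_v(t)^{-1}\,\tilde u\,G_v^{\mathrm{earlier}}
 \qquad\text{with}\quad\tilde u\in U_v,\quad\norm{\tilde u-1}\le\eta_0 .
\end{equation}

Each step involves $O(1)$ operations. For each entry of $b_v-1$ which may be non-zero, there is an active pair $(v,j)$ such that $j$ separates its row from its column. The conjugations in \eqref{eq:newb} never increase this entry, and over a whole step with label $(v,j)$ they divide it by at least $2$. So, during step $m$, it is
\[
 \ll\sum_{i\le m}2^{-n(i,m)}\epsilon_i,
\]
where $n(i,m)$ counts the steps with label $(v,j)$ strictly between $i$ and $m$. If $v$ is archimedean, Lemma \ref{lem:sum} makes this as small as we wish. Otherwise, the sum may be replaced by $\max_i\epsilon_i$, with the same conclusion.

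Similarly, $\tilde u$ is a product of the matrices $u$ from \eqref{eq:push} and from move (d), each conjugated back to time $t$. This conjugation contracts each entry of $u-1$ in the same way. So the sum of the distances of these factors to $1$, or their maximum if $v$ is non-archimedean, is as small as we wish. This proves both claims, and justifies the factorizations made above.

\subsection{The heights}\label{ssec:heights}
We now show that, at the ends of the pieces of an epoch,
\begin{equation}\label{eq:err}
 e_k=O(B)\qquad(0\le k\le n).
\end{equation}

Fix $k$, and consider a maximal run of pieces of the epoch in which $k$ is never inside a mixed block. The space $V_k$ does not change during the run. We first prove that $e_k$ varies by $O(B)$ on it, however long it is.

By (N2) and (N3), either $k$ is inside the same block $p<p'$ throughout the run, or $k\in D$ throughout. In the second case, put $p=p'=k$. The sets $\tau_v[p]$ and $\tau_v[p']$ change only in the pushes of move (b), where they move up. So they change $O(1)$ times. Each move (b) containing such a change alters $e_k$ by $O(B)$. It thus suffices to show that $e_k$ varies by $O(1)$ between two stages, at times $t\le t'$, which are not separated by any of these moves.

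Fix $v\in S$ and put $a=a_v(t')a_v(t)^{-1}$. For each factor $\omega_j$ which occurs in $a$, the elements of $\tau_v[p']\setminus\tau_v[p]$ are all $\le j$ or all $>j$. So, for any flag $Y$ of the current type, $a$ multiplies the Pl\"ucker vector of each $k$-dimensional space between $Y_p$ and $Y_{p'}$ by one and the same scalar $\chi_v$. By (N1) and the definition of $a(t)$,
\[
 \sum_{v\in S}\nu_v\log|\chi_v|_v=N_k(t')-N_k(t)+O(1).
\]
Let $\mathrm{pr}$ be the coordinate projection of $\bigwedge^kK_v^n$ onto the $\chi_v$-eigenspace of $a$. Let $\uX$ and $\uX'=a\tilde u\uX$ be the images under $G_v$, at the two stages, of a Pl\"ucker vector of $V_k$. By \eqref{eq:inv}, both are within relative distance $O(\eta_0)$ of that eigenspace. Hence, for small $\eta_0$,
\[
 \norm{\uX'}\asymp\norm{\mathrm{pr}\,\uX'}=|\chi_v|_v\norm{\mathrm{pr}(\tilde u\uX)}\asymp|\chi_v|_v\norm{\uX}.
\]
Summing logarithms over $v\in S$ shows that $e_k$ varies by $O(1)$, as required.

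Let $C_5B$ bound the variation of $e_k$ on such a run, the error term in \eqref{eq:chord}, and the $|e_k|$ after move (a). Each run starts just after move (a), or just after a move (d) which gives \eqref{eq:chord}. The function $k(n-k)$ exceeds its chord between $p$ and $p'$ by $(k-p)(p'-k)\ge1$. So an induction on the pieces yields
\[
 |e_k|\le2C_5B\big(1+k(n-k)\big),
\]
which is \eqref{eq:err}.

This estimate holds for as long as the construction can be carried out. Since $N$ is affine on each block, it implies by Lemma \ref{lem:reduced}(iii) that the quotients in the next move (c) have spread $O(B)$. The piece has length $\gg T$, of which move (b) uses $O(B)$. As $B=\theta T$, we can fix $\theta$ so small that Lemma \ref{lem:balance} always applies. We then fix $\Lambda$, and the construction goes through all the steps.

\subsection{End of the proof of Proposition \ref{prop:converse}}
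Let $G^{(m)}$ be the value of $G$ at time $t_m$, just before move (b). By \eqref{eq:shadow}, the matrices $a_v(t_m)^{-1}G_v^{(m)}$ with $v\in S$ stay within $\eta_0$ of $1$. Let $g=(g_v)_{v\in S}$ be a limit point of this sequence, or its last term if it is finite, or $1$ if there is no step. Then \eqref{eq:shadow} gives $a_v(t_m)g_v=\tilde uG_v^{(m)}$ with $\norm{\tilde u-1}\le\eta_0$, for each $m$. Using in turn \eqref{eq:Lmu}, \eqref{eq:aux}, and Lemma \ref{lem:reduced}(iii) with \eqref{eq:err} and \eqref{eq:NM}, we find
\[
 \uL_g(q_m)=\mu(a(t_m)g)+O(T_m)=\mu(G^{(m)})+O(T_m)=\uP(q_m)+O(T_m).
\]
Both maps are $O(T(0))$ at $0$, and both vary by $O(T(q))$ between $q_{m-1}$ and any $q\in[q_{m-1},q_m]$. So $|\uL_g-\uP|\ll T\ll E$ everywhere. Replacing $g$ by a frame changes $\uL_g$ by $O(1)$. \qed

\section{Proofs of Theorems A and B}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem A}]
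Put $E=1+\log\kappa$. An $\alpha$-system is an $(\alpha,E)$-system, so the converse assertion follows from Proposition \ref{prop:converse}.

Now let $g$ be a frame. By Proposition \ref{prop:direct}, the map $\uL_g$ is an $(\alpha,C_2E)$-system. As $E$ may be unbounded, Proposition \ref{prop:exact} does not apply directly. Choose a set $S'$ of prime numbers in bijection with $S$, and view $\alpha$ as a weight for $(\bQ,S')$. This does not alter the notion of system, but the irregularity becomes $1$. Proposition \ref{prop:converse} gives a frame $g'$ for $(\bQ,S')$ with $|\uL_{g'}-\uL_g|\ll E$. Propositions \ref{prop:direct} and \ref{prop:exact}, applied to $g'$, give an $\alpha$-system $\uP$ with $|\uL_{g'}-\uP|\ll1$.
\end{proof}

From now on, $K=\bQ$, $S=\{\infty\}$ and $n=3$. We first work on a finite interval.

\begin{lemma}\label{lem:example}
For each large integer $N$, there are a weight on an interval $[0,Q_N]$, with $A(q)=q$ and $N\le Q_N\le25N\log N$, and a matrix $g_N$, such that no map $\uP$ satisfying {\rm(S2)} with $E=0$ is within $\frac1{100}\log N$ of $\uL_{g_N}$ throughout $[0,Q_N]$. Moreover, $g_N$ converges in $\GL_3(\bR)$ as $N\to\infty$.
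\end{lemma}

\begin{proof}
The polynomial $X((X-N^2)^2+N^2)-1$ is irreducible. It has a complex root $\vartheta=N^2+iN+O(N^{-3})$ and a real root $\vartheta'=N^{-4}(1+O(N^{-2}))$. For $x\in\bZ[\vartheta]$ with real conjugate $x'$, put
\[
 \norm{x}_{s,t}=\max\{|\operatorname{Re}x|,\ N^s|\operatorname{Im}x|,\ N^t|x'|\}.
\]
The number $\beta=\vartheta(\vartheta-N^2)$ equals $-N^2+iN^3+O(1)$, and $\beta'\sim-N^{-2}$. Identify $\bZ^3$ with $\bZ[\vartheta]$ through the basis $(\vartheta,\beta,1)$, and let $g_N$ be the matrix of
$x\mapsto(N^{-2}\operatorname{Re}x,\,N^{-3}\operatorname{Im}x,\,x')$. It tends to
\[
 g_\infty=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
When $(c_1,c_2,c_3)=(0,s+1,t-2)\log N$, the twisted height of a primitive point $x$ is $N^{-2}\norm{x}_{s,t}$.

We compute the logarithms in base $N$ of the minima of $\norm{\ }_{0,t}$. By Minkowski's theorem, their sum is $5+t+o(1)$ as $N\to\infty$. Using the points $1,\vartheta,\beta$ for $t\le5$, and the points $\vartheta,\beta,\vartheta\beta$ for $t\ge5$, we see that they are within $o(1)$ of
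\[
 \Pi(t)=\begin{cases}
 (t,2,3)\ \text{in increasing order}&\text{if }0\le t\le5,\\
 (2,t-2,5)&\text{if }5\le t\le6.
 \end{cases}
\]
For $0\le m\le4N$, we have $\norm{\vartheta^mx}_{0,t+6m}\asymp N^{2m}\norm{x}_{0,t}$. So this remains true for $0\le t\le24N$ if we set $\Pi(t+6)=\Pi(t)+(2,2,2)$.

Since $\arg\vartheta\sim1/N$, there are integers $m_1\sim\pi N/2$ and $m_2\sim\pi N$ with
\[
 \arg\vartheta^{m_1+1}=\pi/2+O(1/N),\qquad \arg\vartheta^{m_2+1}=\pi+O(1/N).
\]
Put $I_i=[6m_i+4,\,6m_i+4+1/30]$ for $i=1,2$. Let $t$ run from $2$ to the end of $I_2$. Let $s=s(t)$ start at $-1$, with slope $1$ on $[2,3]\cup I_1\cup I_2$ and slope $0$ elsewhere. With $q=(t-2)\log N$, this defines a weight
\[
 \alpha_1=(s+1)\log N,\qquad\alpha_2=(t-s-3)\log N,
\]
for which $A(q)=q$.

Suppose that a map $\uP$ as in the lemma exists, with permutations $\sigma$. View $p_k=2+P_k/\log N$ and $\sigma$ as functions of $t$. For $t\ge3$ we have $0\le s\le1/15$, and thus $|p_k-\Pi_k|<1/10$. Hence, within this range,
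\begin{equation}\label{eq:gaps}
 p_1<p_2\ \text{ on }6m+[2.25,\,7.75],\qquad
 p_2<p_3\ \text{ on }6m+[3.25,\,8.75].
\end{equation}

On $I_i$, the first minimum of $\norm{\ }_{s,t}$ is realized by the unit $\vartheta^{m_i+1}$, because $\Pi_2-\Pi_1=1$ there. This unit is almost purely imaginary for $i=1$, and almost real for $i=2$. So the logarithm in base $N$ of the first minimum grows by $1/30+o(1)$ on $I_1$, and by $o(1)$ on $I_2$. As $2/100<1/30$, the function $p_1$ is not constant on $I_1$, and it grows by less than $1/30$ on $I_2$. Only $\alpha_1$ grows on these intervals. So (S2) and \eqref{eq:gaps} give
\begin{equation}\label{eq:ends}
 \sigma(1)\ge2\ \text{ at }t=6m_1+4.5,\qquad \sigma(1)=1\ \text{ at }t=6m_2+4.
\end{equation}

Now suppose that $\sigma(1)\ge2$ at time $6m+4.5$, where $m_1\le m<m_2$. Only $\alpha_2$ grows on $6m+[5,6]$. On $6m+[5,\,5.5]$, the sum $\Pi_1+\Pi_2$ grows by $1/2$, so $p_1+p_2$ is not constant. Hence $3\in\sigma[2]$ at time $6m+5.5$. On $6m+[5.5,\,6]$, the function $\Pi_1$ is constant, so $p_1$ grows by less than $1/2$. Hence $\sigma(1)\ne3$ at time $6m+5.5$.

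At that time, we therefore have $\sigma(1)=2$ and $\sigma[2]=\{2,3\}$. By \eqref{eq:gaps} and (S2), the last equality persists until time $6m+8.5$. So $\sigma(1)\ge2$ at that time, and then throughout $6m+[8.5,\,10.5]$. By induction on $m$, we get $\sigma(1)\ge2$ at time $6m_2+4$, against \eqref{eq:ends}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
We construct the weight on longer and longer intervals, together with a decreasing sequence of compact subsets of $\GL_3(\bR)$ with non-empty interiors. Suppose that the weight is defined on $[0,Q]$, and let $\Omega$ be the current set. Choose $\gamma\in\GL_3(\bQ)$ such that $g_\infty\gamma$ lies in the interior of $\Omega$. For large $N$, so does $g_N\gamma$. Extend the weight to $[0,Q']$, where $Q'=Q+Q_N$, by appending the increments of the weight of Lemma \ref{lem:example}.

For $0\le q\le Q_N$, the value $\uL_{g_N\gamma}(Q+q)$ differs from the value $\uL_{g_N}(q)$ of the lemma by an amount bounded in terms of $Q$ and $\gamma$. Choose a compact neighborhood $\Omega'\subseteq\Omega$ of $g_N\gamma$ so small that $|\uL_g-\uL_{g_N\gamma}|\le1$ on $[0,Q']$ for each $g\in\Omega'$. Condition (S2) involves only increments, so the lemma applies to the restriction of any $\alpha$-system $\uP$ to $[Q,Q']$. If $N$ is large enough, then $Q'\le N^2$ and
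\[
 \max_{Q\le q\le Q'}|\uL_g(q)-\uP(q)|\ge\frac{\log N}{150}\ge\frac{\log Q'}{300}
 \qquad(g\in\Omega').
\]
We repeat this indefinitely and take $g$ in the intersection of the compact sets. Replacing $g$ by a frame changes $\uL_g$ by a bounded function, and the theorem follows.
\end{proof}

\end{document}
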